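\documentclass[twocolumn,amsmath,amssymb,prd,nofootinbib]{revtex4-1}

\begin{document}

\title{The gravitational dependence of lithium abundance has a bounded size and a predictable sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lithium depletion in a contracting, fully convective star is bounded from both sides in any theory that changes the gravitational acceleration by a bounded positive factor. The bounds are non-perturbative and hold for arbitrary electron degeneracy. For a class of theories that includes quadratic Palatini and Eddington-inspired Born-Infeld gravity, the sign of the effect is fixed at every age. In the Palatini model the age at the lithium depletion boundary exceeds its Newtonian estimate for $\beta>0$, by a fraction of about $60\beta/R^2$ for small $\beta$ and weak degeneracy.
\end{abstract}

\maketitle

\section{Introduction}

Several extensions of General Relativity (GR) agree with it outside a star and yet change the Newtonian limit inside matter. Palatini $f(\mathcal R)$ gravity \cite{toniato}, Eddington-inspired Born-Infeld (EiBI) gravity \cite{banados,pani} and degenerate higher-order scalar-tensor (DHOST) theories \cite{koyama} are of this kind. Low-mass stars are convenient objects for studying them because their interiors are simple \cite{review}. This has been exploited for the hydrogen burning limit \cite{sakstein,olmo}, Hayashi tracks \cite{hayashi,guerrero} and brown dwarf cooling \cite{benito}.

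The same stars serve as clocks. They destroy $^7$Li while contracting, and the luminosity at which the element disappears in a young cluster, the lithium depletion boundary, gives the cluster's age with a theoretical error of several per cent \cite{burke}. The Newtonian problem was solved analytically, with electron degeneracy, in \cite{bildsten,usho}.

Wojnar \cite{wojnar} pointed out that this clock depends on the theory of gravity and derived a depletion formula for the quadratic Palatini model. Gomes and Wojnar \cite{gomes} did the same for DHOST theories. Both formulas neglect the evolution of degeneracy, and both need a numerical solution of a modified Lane-Emden equation for each value of the coupling. They also assume homologous contraction, which fails in Palatini gravity because the dimensionless coupling grows with the density. The pre-main sequence study of EiBI gravity \cite{guerrero} does not treat lithium. To our knowledge, no general statement on the size or the direction of the effect is available.

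In this work we keep the stellar model of \cite{usho,wojnar} and remove these restrictions. In section \ref{sec2} we write hydrostatic equilibrium as a fixed-point problem that allows stars in different theories to be compared shell by shell. In section \ref{sec3} we use it to bound the depletion in a general theory, to determine the sign of the effect, and to compute the Palatini correction to cluster ages. Section \ref{sec4} contains the conclusions.

The conventions are those of \cite{wojnar}: signature $(-+++)$ and $\kappa=-8\pi G/c^4$. The subscript N marks Newtonian quantities.

\section{Palatini $f(\mathcal R)$ gravity and other modified Newtonian limits}\label{sec2}

In Palatini gravity the metric field equations read
\begin{equation}
f'(\mathcal R)\mathcal R_{\mu\nu}-\tfrac12 f(\mathcal R)g_{\mu\nu}=\kappa T_{\mu\nu},
\end{equation}
and the connection is the Levi-Civita connection of $h_{\mu\nu}=\Phi g_{\mu\nu}$, where $\Phi=f'(\mathcal R)$. For $f=\mathcal R+\beta\mathcal R^2$ and non-relativistic matter, the trace gives $\Phi=1+2\kappa c^2\beta\rho$.

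Up to relative corrections of order $\Phi-1$, the metric $h_{\mu\nu}$ obeys Einstein's equations, so $h_{00}=-(1+2\phi_{\rm N}/c^2)$. Matter moves in $g_{\mu\nu}=h_{\mu\nu}/\Phi$ and therefore feels the potential $\phi_{\rm N}+8\pi G\beta\rho$. Hydrostatic equilibrium becomes
\begin{equation}\label{pal}
\frac{dp}{dr}=-\frac{Gm\rho}{r^2}-8\pi G\beta\rho\frac{d\rho}{dr}.
\end{equation}
This is the known weak-field limit \cite{toniato,kozak}. EiBI gravity gives the same equation with parameter $\epsilon=4\beta$. The last term of (\ref{pal}) is absent from the hydrostatic equation of \cite{wojnar}, although it exceeds the corrections kept there by a factor of order $\rho c^2/p\sim10^6$.

To treat all theories together, let $\chi$ be the ratio of the actual gravitational acceleration to $Gm/r^2$. With the mass $m\in[0,M]$ as coordinate,
\begin{equation}\label{hyd}
\frac{dp}{dm}=-\chi\frac{Gm}{4\pi r^4},\qquad \frac{dr^3}{dm}=\frac{3}{4\pi\rho},
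\end{equation}
with $r(0)=0$ and $p(M)=0$. For example, DHOST theories give $\chi=1+\Upsilon r^2m''(r)/4m$ \cite{koyama}. The factor $\chi$ may depend on the structure in any way. We evaluate it on the actual star and assume only that the resulting function $\chi(m,t)$ is positive and continuous.

\subsection{Non-relativistic stars in modified gravity}\label{stars}

A fully convective star is isentropic. For ideal ions and non-relativistic electrons with any degeneracy parameter $\eta$, one has \cite{usho}
\begin{align}
p&=K\rho^{5/3}=\frac{N_Ak_B}{\mu_{\rm eff}}\rho T,\\
\frac1{\mu_{\rm eff}}&=\frac1{\mu_i}+\frac{2F_{3/2}(\eta)}{3\mu_eF_{1/2}(\eta)},
\end{align}
where $F_n$ are the Fermi-Dirac integrals. Both $K$ and $\mu_{\rm eff}$ are uniform in the star, and both decrease as $\eta$ grows. Thus $\mu_{\rm eff}$ is an increasing function of $K$. It vanishes at the zero-temperature value $K_0$, and we set it to zero below $K_0$.

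For $\chi=1$ the star is the $n=3/2$ polytrope, with $\rho_{\rm N}=\rho_c\theta^{3/2}(\xi)$ and $r_{\rm N}=r_c\xi$, where $r_c^2=5K\rho_c^{-1/3}/8\pi G$. The Lane-Emden function vanishes at $\xi_R=3.654$, and $\omega=-\xi_R^2\theta'(\xi_R)=2.714$. At fixed $m/M$,
\begin{equation}\label{scal}
r_{\rm N}\propto\frac{K}{GM^{1/3}},\quad \rho_{\rm N}\propto\frac{G^3M^2}{K^3},\quad T_{\rm N}\propto\frac{\mu_{\rm eff}G^2M^{4/3}}{K}.
\end{equation}

We compare the modified star with the Newtonian one of the same $M$ and $K$. Put $z(m)=T/T_{\rm N}$, so that $\rho=z^{3/2}\rho_{\rm N}$ and $p=z^{5/2}p_{\rm N}$. Introduce the outer and inner averages
\begin{equation}
\mathcal A[h]=\frac{\int_m^M h\,m'r_{\rm N}^{-4}dm'}{\int_m^M m'r_{\rm N}^{-4}dm'},\quad
\mathcal B[h]=\frac{\int_0^m h\,\rho_{\rm N}^{-1}dm'}{\int_0^m\rho_{\rm N}^{-1}dm'},
\end{equation}
which by (\ref{scal}) do not depend on $K$. Integrating (\ref{hyd}) gives $(r/r_{\rm N})^3=\mathcal B[z^{-3/2}]$ and $z^{5/2}=\mathcal A[\chi(r_{\rm N}/r)^4]$. The structure equations are therefore equivalent to
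\begin{equation}\label{fix}
z=\mathcal T_\chi[z]\equiv\Big(\mathcal A\big[\chi\,\mathcal B[z^{-3/2}]^{-4/3}\big]\Big)^{2/5}.
\end{equation}

The map $\mathcal T_\chi$ is increasing in both $z$ and $\chi$, and $\mathcal T_\chi[Cz]=C^{4/5}\mathcal T_\chi[z]$ for any constant $C>0$. Hence $z_1\le e^dz_2$ implies $\mathcal T_\chi[z_1]\le e^{4d/5}\mathcal T_\chi[z_2]$. So $\mathcal T_\chi$ is a contraction on positive continuous functions in the complete metric $\max|\ln(z_1/z_2)|$, a device due to Thompson \cite{thompson}. It has exactly one fixed point, which is the limit of the iterates of $z=1$.

Two properties pass from the iterates to the limit.

(i) If $\chi_1\le\chi_2$ everywhere, then $z_1\le z_2$ and $r_1\ge r_2$ everywhere. A constant $\chi$ gives $z=\chi^2$. Thus $\chi_-\le\chi\le\chi_+$, with constants $\chi_\pm$, implies
\begin{equation}\label{shell}
\chi_-^2\le z\le\chi_+^2,\qquad \chi_+^{-1}\le R/R_{\rm N}\le\chi_-^{-1}.
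\end{equation}

(ii) If $\chi$ is monotone in $m$, then $z$ is monotone in the same sense. Indeed, $\mathcal A$ and $\mathcal B$ preserve monotonicity, and the two negative powers in (\ref{fix}) reverse it twice.

Two classes of modifications will be of special interest:
\begin{itemize}
\item[(W)] $\chi\le1$, non-decreasing in $m$ and non-increasing in time;
\item[(S)] $\chi\ge1$, non-increasing in $m$ and non-decreasing in time.
\end{itemize}
Gravity is weakened in (W) and strengthened in (S), most strongly at the centre and at late times.

\subsection{Palatini stars}\label{palstars}

Using $d\rho/dr=(3\rho/5p)\,dp/dr$ in (\ref{pal}), we find
\begin{equation}\label{chi}
\chi=\frac{1}{1+\frac32\lambda\sqrt{\theta z}},\qquad \lambda=\frac{2\beta}{r_c^2}=\frac{2\beta\xi_R^2}{R_{\rm N}^2}.
\end{equation}
Here $\theta$ is taken at the Newtonian shell with the same $m$. Since $\lambda\propto K^{-2}$, its modulus grows as the star loses entropy.

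Let $\beta>0$. Equation (\ref{pal}) is Newtonian equilibrium with the pressure $p+4\pi G\beta\rho^2$ \cite{pani}. In terms of $y=\lambda z$ it reads
\begin{equation}
y^{5/2}\Big(\lambda^{-1/2}+\tfrac54\sqrt{\theta y}\Big)=\mathcal A\big[\mathcal B[y^{-3/2}]^{-4/3}\big].
\end{equation}
The right side is increasing in $y$ and homogeneous of degree $2$. The left side has logarithmic slope at least $5/2$ in $y$ and decreases with $\lambda$. Solving for the $y$ on the left thus defines an increasing contraction of ratio $4/5$, which also increases with $\lambda$.

So there is exactly one star for every $\lambda>0$, and $y$ grows with $\lambda$. It follows that $\rho\propto y^{3/2}$ grows in time in every shell, while $\chi=(1+\frac32\sqrt{\lambda\theta y})^{-1}$ falls. The density decreases outwards, so $\chi$ increases outwards, and the star belongs to class (W). Since $z\le1$ by (i), we may take
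\begin{equation}\label{chim}
\chi_-=(1+\tfrac32\lambda)^{-1},\qquad\chi_+=1.
\end{equation}

Now let $-1/6<\lambda<0$, and put
\begin{equation}\label{chip}
\chi_-=1,\qquad\chi_+=\frac{2}{1+\sqrt{1+6\lambda}}<2,
\end{equation}
so that $\chi_+=(1+\frac32\lambda\chi_+)^{-1}$. With (\ref{chi}) inserted, the map (\ref{fix}) is increasing in $z$ and in $|\lambda|$, and it sends the set $1\le z\le\chi_+^2$ into itself. On this set $\chi\le\chi_+$ and $\partial\ln\chi/\partial\ln z=(\chi-1)/2$. The map is therefore a contraction of ratio $\frac45+\frac15(\chi_+-1)<1$.

Its fixed point is the branch connected to the Newtonian star, and it grows with $|\lambda|$. Hence $\rho$ and $\chi$ grow in time, $\chi$ decreases outwards, and the star belongs to class (S). Below, $\beta<0$ always refers to this branch and this range of $\lambda$.

\section{Lithium burning in contracting low-mass stars}\label{sec3}

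In a well-mixed star with hydrogen fraction $X$, the lithium-to-hydrogen ratio $f$ decays at the rate \cite{usho}
\begin{align}
\Gamma&\equiv-\frac{d\ln f}{dt}=\frac{X}{m_HM}\int_0^M\rho\langle\sigma v\rangle\,dm,\label{rate}\\
\langle\sigma v\rangle&\propto T^{-2/3}e^{-u},\qquad u=84.72\,(T/10^6\,{\rm K})^{-1/3}.
\end{align}
As in \cite{wojnar}, the screening factor is constant and $T<6\times10^6\,$K, so $u>46$. The inequalities below use only two properties of this rate. The first is
\begin{equation}\label{steep}
\frac{d\ln\langle\sigma v\rangle}{d\ln T}=\frac{u-2}{3}>14.
\end{equation}
The second is that $\Psi=T^{3/2}\langle\sigma v\rangle$ is convex, since $T^2\Psi''/\Psi=(4u^2+4u-5)/36>0$.

The contraction rate is usually taken from the virial theorem, which changes with the theory. We use the first law of thermodynamics instead, as is done for cooling brown dwarfs \cite{burrows,benito}. The heat gained per unit mass is $\frac32\rho^{2/3}dK$, so without nuclear heating
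\begin{equation}
L=4\pi\sigma_{\rm SB}R^2T_{\rm eff}^4=-U\frac{d\ln K}{dt},\quad U=\frac32\int\frac p\rho\,dm.
\end{equation}
Following \cite{usho,wojnar}, we treat $T_{\rm eff}$ as a constant free parameter, common to the stars being compared, and we place $t=0$ at infinite radius. With $\tau=U/L$, the age and the depletion $\mathcal F=\ln(f_0/f)$ are
\begin{equation}\label{sol}
t(K)=\int_K^\infty\tau\,\frac{dK'}{K'},\qquad \mathcal F(K)=\int_K^\infty\Gamma\tau\,\frac{dK'}{K'}.
\end{equation}
Gravity enters only through $z$, since
\begin{align}
\tau&=\tau_{\rm N}\,\bar z\,\frac{R_{\rm N}^2}{R^2},\qquad \bar z\equiv\frac{U}{U_{\rm N}}=\frac{\int T\,dm}{\int T_{\rm N}\,dm},\label{tau}\\
t_{\rm N}&=\frac{\tau_{\rm N}}3=\frac{GM^2}{28\pi\sigma_{\rm SB}T_{\rm eff}^4R_{\rm N}^3}\propto\frac{G^4M^3}{K^3}.\label{tN}
\end{align}
Equations (\ref{fix}) and (\ref{sol}) solve the problem without assuming homology or weak degeneracy. We write $\mathcal F_{\rm N}(M,t)$ for the Newtonian depletion, which was studied in \cite{usho}.

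\subsection{The size of the effect}

Suppose that $\chi_-\le\chi\le\chi_+$ throughout the star up to the age $t$. Let the labels $\pm$ denote Newtonian stars of mass $M$ with $G$ replaced by $\chi_\pm G$.

At equal $K$, (\ref{shell}) gives $\Gamma_-\le\Gamma\le\Gamma_+$ and $\tau_-\le\tau\le\tau_+$, where $\tau_\pm=\chi_\pm^4\tau_{\rm N}$. Integration yields $\mathcal F_-(K)\le\mathcal F(K)\le\mathcal F_+(K)$. It also yields $t_-(K)\ge t(K)/q$ and $t_+(K)\le q\,t(K)$, with $q=(\chi_+/\chi_-)^4$. Depletion never decreases with time, so as functions of age
\begin{equation}\label{sand}
\mathcal F_-(t/q)\le\mathcal F(t)\le\mathcal F_+(qt).
\end{equation}

By (\ref{scal}) and (\ref{tN}), the star $(\chi_\pm G,M)$ has the same densities and temperatures as the star $(G,\chi_\pm^{3/2}M)$ at equal $K$. Its time scale differs by the factor $\chi_\pm^{-1/2}$. Therefore, for any degeneracy,
\begin{equation}\label{size}
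\begin{aligned}
\mathcal F(M,t)&\ge\chi_-^{-1/2}\,\mathcal F_{\rm N}\big(\chi_-^{3/2}M,\ \chi_-^{1/2}t/q\big),\\
\mathcal F(M,t)&\le\chi_+^{-1/2}\,\mathcal F_{\rm N}\big(\chi_+^{3/2}M,\ \chi_+^{1/2}q\,t\big).
\end{aligned}
\end{equation}
Both become equalities for constant $\chi$. Applied to the central temperature, the same comparison bounds the smallest mass that ever reaches a given ignition temperature. If $\chi_\pm$ bound $\chi$ for all masses and ages, then
\begin{equation}\label{mmin}
\chi_+^{-3/2}\le M_{\min}/M_{\min,\rm N}\le\chi_-^{-3/2}.
\end{equation}

When degeneracy is negligible ($M\gtrsim0.2M_\odot$), $\mu_{\rm eff}$ is constant. The star $\pm$ at $K$ then has the temperatures of the ordinary Newtonian star at $K/\chi_\pm^2$, with densities multiplied by $\chi_\pm^{-3}$ and $\tau$ by $\chi_\pm^{-2}$. So $\mathcal F_\pm(t)=\chi_\pm^{-5}\mathcal F_{\rm N}(\chi_\pm^2t)$. For $\chi_-\le1\le\chi_+$, (\ref{sand}) now bounds the age $t_{\rm dep}$ at which any given depletion is reached:
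\begin{equation}\label{age}
\frac{\chi_-^4}{\chi_+^6}\le\frac{t_{\rm dep}}{t_{\rm dep,N}}\le\frac{\chi_+^4}{\chi_-^6}.
\end{equation}

This bound also applies to the hydrostatic equation used in \cite{wojnar}. There $\chi=1+\kappa c^2\beta(r\,d\rho/dr-3\rho)$, so to first order $\chi-1$ has one sign and modulus at most $3|\alpha|$, where $\alpha=\kappa c^2\beta\rho_c$. For $|\alpha|=10^{-3}$ the age can change by about $2\%$ at most. The drop from $12.4$ to $7.8$ Myr listed in Table I of \cite{wojnar} for this value cannot be a consequence of that equation.

\subsection{The sign of the effect}

The sign is not obvious. At equal $K$, weaker gravity makes the star cooler, but the star is also larger and loses entropy faster. Moreover, a degenerate star eventually cools, so we cannot assume that $\Gamma$ increases with time. We therefore compare the rates at equal ages.

Consider class (W). By (i) and (ii), $z\le1$, $R\ge R_{\rm N}$, $z$ is non-decreasing in $m$, and $\bar z$ is non-increasing in time. Define the auxiliary profiles $\tilde T=\bar zT_{\rm N}$ and $\tilde\rho=\bar z^{3/2}\rho_{\rm N}$, which lie on the same adiabat as the star.

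The difference $\tilde T-T$ has zero integral over $m$. It is non-negative below an interior point $m_0$ where $z=\bar z$, and non-positive above it. Since $T$ decreases outwards, any convex function $\Psi$ satisfies
\begin{align}
\Psi(\tilde T)-\Psi(T)&\ge\Psi'(T)\,(\tilde T-T)\nonumber\\
&\ge\Psi'\big(T(m_0)\big)(\tilde T-T).
\end{align}
Integration gives $\int\Psi(T)\,dm\le\int\Psi(\tilde T)\,dm$, which is the classical majorization inequality \cite{hlp}.

We use it twice. The choice $\Psi=T^{3/2}\langle\sigma v\rangle$ gives $\Gamma\le\tilde\Gamma$, where $\tilde\Gamma$ is the rate (\ref{rate}) of the auxiliary profiles. The choice $\Psi=T^{-3/2}$, whose integral is proportional to the volume, gives $R\le\bar z^{-1/2}R_{\rm N}$. By (\ref{tau}),
\begin{equation}
\bar z^2\le\tau/\tau_{\rm N}\le1.
\end{equation}
At earlier times $\bar z$ was no smaller, so (\ref{sol}) yields
\begin{equation}
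t(K)=w^3\,t_{\rm N}(K),\qquad \bar z^{2/3}\le w\le1.
\end{equation}

The Newtonian star of the same age therefore has the polytropic constant $K/w\ge K$. Its density is $\rho_*=w^3\rho_{\rm N}$. Because $\mu_{\rm eff}$ increases with $K$, its temperature obeys $T_*\ge wT_{\rm N}\ge\tilde T$. Using (\ref{steep}), we obtain in every shell
\begin{equation}\label{key}
\frac{\rho_*\langle\sigma v\rangle(T_*)}{\tilde\rho\,\langle\sigma v\rangle(\tilde T)}\ge\frac{w^3}{\bar z^{3/2}}\Big(\frac w{\bar z}\Big)^{14}\ge\bar z^{-25/6}.
\end{equation}
Hence $\Gamma(t)\le\bar z^{25/6}\,\Gamma_{\rm N}(t)$ at equal ages.

In class (S), $\bar z\ge1$ and the roles of $T$ and $\tilde T$ are exchanged. One finds in turn $\Gamma\ge\tilde\Gamma$, $1\le\tau/\tau_{\rm N}\le\bar z^2$, $1\le w\le\bar z^{2/3}$ and $T_*\le wT_{\rm N}\le\tilde T$. Both inequalities in (\ref{key}) are then reversed, and $\Gamma(t)\ge\bar z^{25/6}\Gamma_{\rm N}(t)$.

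In either class $\bar z=1$ forces $z\equiv1$, and then (\ref{fix}) forces $\chi\equiv1$. We conclude that, at every age and for any degeneracy,
\begin{equation}\label{sign}
\begin{aligned}
\mathcal F(M,t)&<\mathcal F_{\rm N}(M,t)\quad\text{in class (W)},\\
\mathcal F(M,t)&>\mathcal F_{\rm N}(M,t)\quad\text{in class (S)},
\end{aligned}
\end{equation}
unless gravity has been Newtonian during the burning. In particular, a Palatini star always retains more lithium than its Newtonian counterpart for $\beta>0$, and less for $\beta<0$.

This conclusion does not hinge on a constant $T_{\rm eff}$. Suppose that $L\propto K^AR^B$, with $A,B\ge0$ and the same coefficient in both theories. In class (W) the same steps give $\bar z^\gamma\le w\le1$, where $\gamma=(1+B/2)/(1+A+B)$, and class (S) is again reversed. The middle expression in (\ref{key}) then implies (\ref{sign}) whenever $\gamma<31/34$.

For example, take a non-degenerate star with $\chi(M)=1$ and the H$^-$ opacity $\propto p^{1/2}T^{17/2}$. At its photosphere $p^{3/2}T^{17/2}\propto R^{-2}$ and $T\propto K^{3/5}p^{2/5}$. This gives $A=36/49$, $B=66/49$ and $\gamma=82/151$, well inside the allowed range.

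\subsection{Cluster ages in Palatini gravity}

At the depletion boundary one measures $L$ and $T_{\rm eff}$, and hence $R$, but not the mass. To apply (\ref{sign}) we also need the radius as a function of age.

Let $W$ be the Newtonian potential energy and let $V=4\pi G\beta\int\rho\,dm$. The virial theorem for the pressure $p+4\pi G\beta\rho^2$ is
\begin{equation}
2U+3V+W=0.
\end{equation}
Equation (\ref{pal}) has the first integral $\frac52p/\rho+8\pi G\beta\rho+\phi_{\rm N}=-GM/R$, whose integral over the mass is
\begin{equation}
\tfrac53U+2V+2W=-GM^2/R.
\end{equation}
Solving these two relations gives
\begin{equation}\label{energy}
\begin{aligned}
U&=\tfrac37\,GM^2/R-\tfrac{12}7V,\\
U+V+W&=-\tfrac37\,GM^2/R-\tfrac27V.
\end{aligned}
\end{equation}
An integration by parts with (\ref{pal}) shows that $\int p\,d(1/\rho)\,dm=dW+dV$. The first law therefore reads $L=-d(U+V+W)/dt$, that is,
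\begin{equation}\label{contr}
L=-\frac37\frac{GM^2}{R^2}\frac{dR}{dt}+\frac27\frac{dV}{dt}.
\end{equation}
The last term is missed if the contraction is taken to be homologous. By section \ref{palstars} it has the sign of $\beta$. Dividing (\ref{contr}) by $R^2$ and integrating, we get $R(M,t)\ge R_{\rm N}(M,t)$ for $\beta>0$, and the reverse for $\beta<0$.

We need two Newtonian facts. The first is $R_{\rm N}\propto M^{2/3}t^{-1/3}$. The second is that $\mathcal F_{\rm N}$ increases with $M$ at fixed $t$. This follows from (\ref{steep}), since at fixed age $K\propto M$, $\rho\propto M^{-1}$ and $T\propto\mu_{\rm eff}M^{1/3}$.

Now let a star of true mass $M$ and age $t$ be observed to have given $R$, $T_{\rm eff}$ and $\mathcal F$. Let $(M_0,t_0)$ be a Newtonian model that reproduces these data. Take $\beta>0$ and suppose that $t\le t_0$. Then
\begin{equation}
R_{\rm N}(M_0,t_0)=R\ge R_{\rm N}(M,t)\ge R_{\rm N}(M,t_0),
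\end{equation}
so $M\le M_0$. But then (\ref{sign}) gives
\begin{equation}
\mathcal F<\mathcal F_{\rm N}(M,t)\le\mathcal F_{\rm N}(M_0,t_0)=\mathcal F,
\end{equation}
which is impossible. For $\beta<0$ all the inequalities reverse. Thus, for any degeneracy,
\begin{equation}\label{ldb}
{\rm sign}\,(t-t_0)={\rm sign}\,\beta.
\end{equation}

\subsection{The leading correction}

It remains to find the coefficient for small $\lambda$. We work at fixed $K$ and $M$, in the Lane-Emden units of the Newtonian star, with $\hat m=-\xi^2\theta'$. For $\chi=1+\delta\chi$, the perturbations at fixed $\xi$ obey
\begin{equation}
\delta\theta'=-\frac{\delta\hat m}{\xi^2}+\theta'\delta\chi,\qquad \delta\hat m'=\tfrac32\xi^2\theta^{1/2}\delta\theta,
\end{equation}
with $\delta\hat m(0)=\delta\hat m(\xi_R)=0$. The homology transformation \cite{chandra} provides a solution $(\delta\theta,\delta\hat m)=(\psi,N)$ of the homogeneous system:
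\begin{equation}
\psi=4\theta+\xi\theta',\qquad N=3\hat m+\xi^3\theta^{3/2}>0.
\end{equation}
The combination $D=N\delta\theta-\psi\,\delta\hat m$ vanishes at the centre and satisfies
\begin{equation}
D'=N\theta'\delta\chi,\qquad \Big(\frac{\delta\hat m}N\Big)'=\frac32J,\quad J\equiv\frac{\xi^2\theta^{1/2}D}{N^2}.
\end{equation}
Using $\psi(0)=4$ and $N(\xi_R)=3\omega$, we obtain for any theory
\begin{equation}\label{resp}
\delta_c\equiv\delta\ln T_c=-6\int_0^{\xi_R}\!J\,d\xi,\quad \delta\ln R=\frac{\xi_RD(\xi_R)}{3\omega^2}.
\end{equation}

These formulas show that the monotonicity in $m$ cannot be dropped from (W). Weaken gravity only in a surface layer of small width $\varepsilon$. Then $R$ grows at order $\varepsilon$, while $\Gamma$ and $U$ change only at order $\varepsilon^{5/2}$. The star passes through the same interior states faster. If it is non-degenerate, so that $d\ln\mathcal F_{\rm N}/d\ln t>1$, it depletes lithium earlier despite the weaker gravity.

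In Palatini gravity $\delta\chi=-\frac32\lambda\theta^{1/2}$, and differentiation confirms that
\begin{equation}
\frac D\lambda=\tfrac92I-3\hat m\theta^{3/2}-\tfrac12\xi^3\theta^3,\quad I=\int_0^\xi x^2\theta^3dx.
\end{equation}
With $v\equiv VR/GM^2=\lambda\xi_RI(\xi_R)/2\omega^2$, equations (\ref{resp}) and (\ref{energy}) give $\delta\ln R=3v$ and $\delta\ln U=-7v$. Hence $\delta\ln\tau=-13v$. Since $v\propto K^{-2}$ and $\tau_{\rm N}\propto K^{-3}$, it follows that $\delta\ln t(K)=-39v/5$.

The two constants $v/\lambda$ and $\delta_c/\lambda$ involve only the ordinary Lane-Emden function. They can be evaluated by hand from Table \ref{tab}. Simpson's rule gives $0.247$ for the integral of $J/\lambda$ over $[0,3]$. Cubic interpolation of $J/(\lambda\sqrt{\xi_R-\xi})$, which tends to $0.461$ at the surface, gives $0.110$ for the rest. Thus
\begin{equation}
v\simeq0.280\lambda,\qquad\delta_c\simeq-2.14\lambda.
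\end{equation}

From here on we neglect degeneracy and expand in $1/u$, with $u$ taken at the centre. At fixed $K$ the central profile is $T\simeq T(0)(1-r^2/6r_0^2)$, with $r_0^2\propto T/\chi\rho$ evaluated at $r=0$. Laplace's method gives $\Gamma\propto\rho^2r_0^3T^{-2/3}u^{-3/2}e^{-u}$, again at $r=0$. Therefore
\begin{equation}\label{dG}
\delta\ln\Gamma=\Big(\frac u3+\frac{25}{12}\Big)\delta_c+\frac94\lambda+O(\lambda/u).
\end{equation}

Along the Newtonian track $K\propto u^3$ and $d\mathcal F_{\rm N}\propto u^{-37/2}e^{-u}du$ to leading order, so
\begin{equation}
s\equiv-\frac{d\ln\mathcal F_{\rm N}}{d\ln K}=\frac u3+\frac{37}6+O(1/u).
\end{equation}
By (\ref{sol}), $\delta\ln\mathcal F$ is the average of $\delta\ln\Gamma+\delta\ln\tau$ over the past with the weight $d\mathcal F_{\rm N}$. The mean past value of $u$ exceeds the present one by $1+O(1/u)$, and $u\delta_c\propto u^{-5}$. The averaging thus adds $-\frac53\delta_c$ to (\ref{dG}), and
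\begin{equation}
\delta\ln\mathcal F=\big(s-\tfrac{23}4\big)\delta_c+\tfrac94\lambda-13v+O(\lambda/s).
\end{equation}

A given depletion is reached after the shift $\delta\ln K=\delta\ln\mathcal F/s$. Up to terms of order $\lambda/s^2$ and $\lambda^2$, the age and radius at depletion then change by
\begin{align}
\delta\ln t_{\rm dep}&=-\tfrac{39}5v-3\,\delta\ln K\simeq\Big(4.25-\frac{33}s\Big)\lambda,\label{dt}\\
\delta\ln R_{\rm dep}&=3v+\delta\ln K\simeq\Big(-1.3+\frac{11}s\Big)\lambda.
\end{align}

Finally, $M^3\mathcal F_{\rm N}$ depends only on $T_c\propto M/R$, with logarithmic slope $s$, and $t_{\rm N}\propto M^2/R^3$. Along the Newtonian depletion boundary, therefore, $d\ln t/d\ln R=-(s-9)/(s-3)$. The true and inferred ages in (\ref{ldb}) are related by
\begin{equation}\label{dldb}
\ln\frac t{t_0}=\delta\ln t_{\rm dep}+\frac{s-9}{s-3}\,\delta\ln R_{\rm dep}.
\end{equation}
For a typical $T_c\simeq3.4\times10^6\,$K we have $s\simeq25$. With $\lambda\simeq26.7\beta/R^2$, this gives
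\begin{equation}\label{num}
\delta\ln t_{\rm dep}\approx80\,\frac{\beta}{R^2},\qquad\ln\frac t{t_0}\approx60\,\frac\beta{R^2}.
\end{equation}

\section{Conclusions}\label{sec4}

The dependence of lithium abundance on gravity found in \cite{wojnar,gomes} can be controlled without solving a new Lane-Emden equation for each theory. The main results are (\ref{size}), (\ref{sign}) and (\ref{ldb}). The first bounds the depletion in any theory with a bounded positive $\chi$. The second fixes the direction of the effect in classes (W) and (S). The third does so for observed cluster ages in Palatini and EiBI gravity. All three are non-perturbative, and they allow for non-homologous contraction and arbitrary degeneracy.

For non-degenerate Palatini stars with $\beta>0$, equations (\ref{chim}), (\ref{age}) and (\ref{sign}) combine into
\begin{equation}
1<t_{\rm dep}/t_{\rm dep,N}\le\big(1+\tfrac32\lambda\big)^6,
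\end{equation}
with $\lambda$ taken at depletion. For $\beta<0$ the ratio lies between $\chi_+^{-6}$ and $1$, with $\chi_+$ given by (\ref{chip}).

Seismic data for the Earth give $|\beta|\lesssim2\times10^9\,{\rm m}^2$ \cite{kozak}. For $R_{\rm N}\ge0.4R_\odot$, the depletion age then changes by less than one part in $10^5$. It changes by less than one part in $10^3$ even if that constraint is relaxed a hundredfold. The dependence on the gravitational model is real, but in these theories it is far below the present errors of lithium dating.

Our statements hold within the model of \cite{usho,wojnar}. It assumes full convection and constant screening, and it omits Coulomb corrections, rotation, magnetic fields and nuclear heating. The Palatini results use the weak-field equation (\ref{pal}), and for negative $\beta$ they require $\lambda>-1/6$. DHOST theories obey (\ref{size}), (\ref{mmin}) and (\ref{age}), but their $\chi$ is not monotone in $m$, so (\ref{sign}) does not cover them.

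\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\xi$ & $\theta$ & $\hat m$ & $I$ & $N$ & $D/\lambda$ & $J/\lambda$\\
\hline\hline
0 & 1 & 0 & 0 & 0 & 0 & 0\\
0.5 & 0.9591 & 0.04014 & 0.03867 & 0.2378 & 0.0058 & 0.025\\
1.0 & 0.8452 & 0.2873 & 0.2487 & 1.639 & 0.147 & 0.050\\
1.5 & 0.6811 & 0.8077 & 0.5937 & 4.320 & 0.776 & 0.077\\
2.0 & 0.4959 & 1.491 & 0.9025 & 7.268 & 2.011 & 0.107\\
2.5 & 0.3159 & 2.133 & 1.071 & 9.174 & 3.436 & 0.143\\
3.0 & 0.1589 & 2.558 & 1.122 & 9.384 & 4.511 & 0.184\\
3.25 & 0.0918 & 2.665 & 1.127 & 8.950 & 4.838 & 0.193\\
3.5 & 0.0326 & 2.710 & 1.128 & 8.381 & 5.029 & 0.158\\
3.654 & 0 & 2.714 & 1.128 & 8.142 & 5.077 & 0\\
\hline
\end{tabular}
\caption{The standard $n=3/2$ Lane-Emden function and the derived quantities entering (\ref{resp}) for Palatini gravity. They affect only the numerical coefficients of the leading correction, and none of the inequalities.}
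\label{tab}
\end{center}
\end{table}

\end{document}
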